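# The sharp threshold for fast-slow PDEs with transcritical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a fast-slow reaction-diffusion system on a bounded domain in which both variables diffuse and the reaction term has a transcritical singularity. The passage through the singularity was known for Galerkin truncations of fixed order. We describe it for the PDE itself, in any space dimension and for an $\varepsilon$-independent set of initial data, and also uniformly in the order of truncation. The planar alternative of exchange of stability, jump and canard persists, but the parameter $\mu$ must be replaced by $\mu-\sigma^2/\varepsilon$. Here $\sigma^2$ is the spatial variance of the reduced slow variable at the time when its mean vanishes. In particular, a fixed non-constant initial value of the slow variable rules out a jump for small $\varepsilon$, whatever the value of $\mu$. We also find the exit point of jumping solutions, show that the transition window is exponentially narrow, and compute the delay near it.

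## 1. Introduction

Consider the system
$$
\partial_t u=\Delta u+u^2-v^2+\mu\varepsilon+H^u(u,v,\varepsilon),\qquad
\partial_t v=\varepsilon\big(Lv+1+H^v(u,v,\varepsilon)\big) \tag{1.1}
$$
on a smooth, bounded, connected domain $\Omega\subset\mathbb R^d$ with homogeneous Neumann boundary conditions. Here $0<\varepsilon\ll1$, $\mu\in\mathbb R$, and $L$ is a diffusion operator such as $\Delta$. Writing $z=(u,v)$, we assume that $H^u$ and $H^v$ are smooth with
$$
H^u=O(|z|^3+\varepsilon|z|+\varepsilon^2),\qquad H^v=O(|z|+\varepsilon).
$$
Near the origin, the homogeneous equilibria of the fast subsystem form two smooth curves $u=\phi_\pm(v)=\pm v+O(v^2)$. The branch $\phi_+$ attracts for $v<0$ and repels for $v>0$, while $\phi_-$ does the opposite. We ask what becomes of a solution that arrives along the attracting part of $\phi_+$.

### Background

Spatially constant solutions obey a planar system, studied by Lebovitz and Schaar [15], Haberman [9], and Krupa and Szmolyan [13]. For $\mu<1$ they switch to $\phi_-$ (exchange of stability). For $\mu>1$ they jump away along $\{u>0,\ v=0\}$. Near $\mu=1$ there are canards, which follow the repelling part of $\phi_+$.

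When the slow variable diffuses, $\varepsilon L$ is not a small perturbation, and no spectral gap separates fast from slow modes. Engel and Kuehn [7] therefore truncated (1.1) to $k_0$ Fourier modes, for $d=1$, $L=\partial_x^2$ and $H^v=O(|z|^2+\varepsilon)$. Using a blow-up, they obtained exchange of stability for $\mu<1$ and a jump for $\mu>1$, provided that $\varepsilon\le\varepsilon_0(k_0)$. They left open the PDE itself, the double limit $\varepsilon\to0$, $k_0\to\infty$, and the canard case. We treat all three questions.

### Main result

Let $\bar v$ denote the spatial mean of $v$. The mean of $v^2$ is $\bar v^2$ plus the variance of $v$, so this variance competes with $\mu\varepsilon$ in the averaged fast equation. Let $V$ solve the reduced problem ($\varepsilon=0$ in slow time) with $V(0)=v_0$. Let $\sigma^2$ be the variance of $V$ at the time when $\bar V=0$, and put
$$
m=\mu-\sigma^2/\varepsilon. \tag{1.2}
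$$
The number $\sigma$ is determined by $v_0$, and does not depend on $u_0$, $\mu$ or $\varepsilon$.

**Theorem 1.1.** *Fix a small $\rho>0$, a bounded range for $\mu$, and $\eta>0$. For all small $\varepsilon$ and all data in an $\varepsilon$-independent neighbourhood of $(-\rho,-\rho)$ in $C(\overline\Omega)^2$, the solution of (1.1) behaves as follows.*

- *(Exchange of stability) If $m\le1-\eta$, it follows the reduced flow past the origin.*
- *(Jump) If $m\ge1+\eta$, it leaves along the fast fibre with $\bar v=\sqrt\varepsilon\,(\theta(m)+o(1))$, where $\theta(m)$ is a zero of a parabolic cylinder function.*
- *(Canard) If $\sigma^2=O(\varepsilon)$, it follows the repelling branch at a parameter value*
$$\mu_c=1+\sigma^2/\varepsilon+O(\sqrt\varepsilon\,|\log\varepsilon|^\beta).$$
*After an explicit delay, it exchanges stability if $\mu\le\mu_c-\mathrm e^{-c/\varepsilon}$ and jumps if $\mu\ge\mu_c+\mathrm e^{-c/\varepsilon}$.*

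*Moreover, $\sigma=0$ if and only if $v_0$ is constant. For $d\le3$ and data in a Sobolev neighbourhood, the same holds for all Galerkin truncations, with constants independent of $k_0$.*

For $L=\Delta$ we have $\beta=\max\{1,d/4\}$. The detailed version is Theorem 5.1, where the data need not be nearly constant.

Thus the exchange statement of [7] extends to the PDE. The jump statement does not extend to any fixed neighbourhood. Already for $k_0=2$, it holds only on entry sets that shrink with $\varepsilon$ so that $\sigma^2\le(\mu-1+o(1))\varepsilon$. The proof in [7] does take the higher modes to be small in blown-up coordinates, and [7, Section 3] observes that they displace the slow manifold towards the side of exchange. Formula (1.2) quantifies this effect. We also sharpen the bound $O(\varepsilon^{1/4})$ on the exit point in [7] to an asymptotic formula.

### Related recent work

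Slow manifolds for fast-slow PDEs in the normally hyperbolic regime were constructed in [11]; see [14] for a recent approach by spectral renormalization. The fold was treated by Galerkin truncation in [8], where uniformity in $k_0$ is likewise left open. For finitely many slow variables there is a centre manifold theory [2], and [12] proves exchange of stability for scalar equations on the line with a homogeneous slow parameter. Upper and lower solutions have been applied to systems with intersecting roots of the reaction term [4, 16] and to canards in scalar equations [6]. We know of no earlier result that contains the shift (1.2).

Our tools are classical. They include the splitting into mean and fluctuation as in [5], the Dirichlet quotient method [1, 3], and the Riccati equation of the planar problem [9, 13]. We need no spectral gap for $L$ and no comparison principle for the PDE.

### Structure of the paper

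Section 2 introduces the setting and the reduced flow. Section 3 compares solutions with that flow. Section 4 analyses the passage through the singularity, Section 5 proves the main result, and Section 6 concludes.

## 2. Analysis before the singularity

### 2.1. Setting and solution theory

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(\Omega,dx/|\Omega|)$. Write $\bar h=\langle h,1\rangle$ and $\tilde h=h-\bar h$. Let $e_k$ be orthonormal Neumann eigenfunctions of $\Delta$, with eigenvalues $0=\lambda_1>\lambda_2\ge\dots$, and put $\lambda=-\lambda_2$.

With $F=u^2-v^2+H^u$, and with dots denoting derivatives in $\tau=\varepsilon t$, we study
$$
\varepsilon\dot u=\Delta u+\Pi F(z,\varepsilon)+\mu\varepsilon,\qquad \dot v=Lv+1+\Pi H^v(z,\varepsilon) \tag{2.1}
$$
in one of two settings.

**(P)** $\Pi$ is the identity and $X=C(\overline\Omega)$. The operator $L$ is self-adjoint and non-positive in $L^2$, with $L1=0$. It generates a bounded $C_0$-semigroup on $X$, and $\|\mathrm e^{\tau L}\|_{L^2\to X}\le M\tau^{-\beta}$ for $0<\tau\le1$ and some $\beta\ge1$. Examples are $\Delta$ and smooth symmetric elliptic operators in divergence form with no-flux conditions.

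**(G)** $d\le3$, $L=\Delta$, and $\Pi$ is the projection onto $e_1,\dots,e_{k_0}$, where $k_0\in\mathbb N\cup\{\infty\}$. Here $X$ is the domain of $(-\Delta)^{1/2}$ for $d=1$ and of $\Delta$ for $d=2,3$, with the Hilbert graph norm. We put $\beta=1$.

In both cases $X$ is an algebra embedded in $C(\overline\Omega)$ on which smooth functions act, and $\Pi$ is a contraction on $X$ and on $L^2$. For some $M\ge1$ and $0<\tau\le 1$,
$$
\|\mathrm e^{t\Delta}\tilde h\|_X\le M\mathrm e^{-\lambda t}\|h\|_X\ \ (t\ge0),\qquad \|\mathrm e^{\tau L}h\|_X\le M\min\{\|h\|_X,\tau^{-\beta}\|h\|\}. \tag{2.2}
$$
On a small ball of radius $r$ in $X^2$, the maps $F$ and $H^v$ have Lipschitz constants $O(r+\varepsilon)$ and $O(1)$, in both norms. Mild solutions in $X$ exist locally, continue while they are bounded, and depend continuously on $\mu$ [10]. For $\tau>0$ they are strong solutions in $L^2$, by maximal regularity for self-adjoint operators. Differential inequalities for norms hold almost everywhere.

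Fix any $K\ge2$. The data are taken from
$$
\Sigma^{\rm in}=\{(u_0,v_0)\in(\Pi X)^2:\ \|u_0\|_X\le K\rho,\ \|v_0\|_X\le K\rho,\ \bar u_0\le0,\ \bar v_0\le-\rho/2\}.
$$
Let $\tau_e\le\infty$ be the first time at which $\bar u=2\rho$. Throughout, $|\mu|\le\mu_0$, and
$$
\ell=|\log\varepsilon|,\qquad \omega=\sqrt\varepsilon\,\ell^\beta .
$$
Constants $C_*$ and symbols $O_*$ depend only on the system and $K$. Constants $C,c>0$ and symbols $O$ may also depend on $\rho$, $\mu_0$ and other parameters fixed along the way. None depends on $\varepsilon$, $k_0$ or the data. We first choose $\rho$ small in terms of the constants $C_*$, and then $\varepsilon$ small.

**Lemma 2.1.** *On $[0,\min\{3K\rho,\tau_e\}]$ the solution exists, $\|u\|_X+\|v\|_X\le C_*\rho$, $\dot{\bar v}=1+O_*(\rho)$, and*
$$
\varepsilon\tfrac{d}{d\tau}\|\tilde u\|\le-\tfrac\lambda2\|\tilde u\|+C_*\rho\|\tilde v\|,\qquad \tfrac d{d\tau}\|\tilde v\|\le C_*(\|\tilde u\|+\|\tilde v\|). \tag{2.3}
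$$

*Proof.* Put $K_1=(M+4)K$, and suppose that $\|u\|_X+\|v\|_X\le5K_1\rho$ up to some time. Variation of constants and (2.2) give $\|v\|_X\le K_1\rho$ and $\|\tilde u\|_X\le2MK\rho$. The mean satisfies
$$
\varepsilon\dot{\bar u}=\bar u^2+\|\tilde u\|^2-\|v\|^2+O_*(\rho^3), \tag{2.4}
$$
which is positive at $\bar u=-2K_1\rho$. Hence $|\bar u|\le2K_1\rho$, and the assumed bound improves strictly.

Averaging the slow equation gives the bound on $\dot{\bar v}$. For (2.3), test the equations with $\tilde u$ and $\tilde v$. The constants $F(\bar z,\varepsilon)$ and $H^v(\bar z,\varepsilon)$ can be subtracted from the nonlinearities, and the Lipschitz bounds then apply. ∎

We shall use the following form of Gronwall's inequality. Suppose that non-negative functions satisfy $\varepsilon\dot n_1\le-\frac\lambda2n_1+C(n_2+f)$ and $\dot n_2\le C(n_1+n_2+f)$. Differentiating $n_2+2C\varepsilon n_1/\lambda$ shows that, on bounded intervals,
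$$
n_2(\tau)\le C'\Big(n_2(\tau')+\varepsilon n_1(\tau')+\int_{\tau'}^\tau f\Big),\qquad \tau'\le\tau. \tag{2.5}
$$

### 2.2. The critical manifold

Let $r_0=5K_1\rho$ be the bound from Lemma 2.1.

**Lemma 2.2.** *On the ball $\|v\|_X\le r_0$ of $\Pi X$ there is a map $\mathcal U$, Lipschitz with constant $C_*$ in both norms, such that $U=\mathcal U(v)\in\Pi X$ satisfies*
$$
\Delta U+\Pi F(U,v,0)=0,\qquad \bar U=-(1+O_*(\rho))\|v\|,\qquad \|\tilde U\|\le C_*\rho\|\tilde v\|.
$$
*On constants, $\mathcal U=\phi_+$ for $v\le0$ and $\mathcal U=\phi_-$ for $v\ge0$.*

*Proof.* By (2.2), $\Delta^{-1}$ is bounded on mean-zero functions in both norms. For $|\xi|\le2r_0$, the contraction principle solves the mean-zero part of $\Delta W+\Pi F(\xi+W,v,0)=0$ for a mean-zero $W(\xi,v)$. This function is Lipschitz with constant $C_*\rho$ in both norms. Since $W(\xi,\bar v)=0$, we have $\|W\|\le C_*\rho\|\tilde v\|$.

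The remaining scalar equation is
$$
\xi^2=\|v\|^2+B(\xi,v),\qquad B=-\|W\|^2-\overline{H^u(\xi+W,v,0)}.
$$
Here $B(0,0)=0$, and the Cauchy–Schwarz inequality gives
$$
|B(\xi,v)-B(\xi',v')|\le C_*\rho\,(|\xi|+|\xi'|+\|v\|+\|v'\|)(|\xi-\xi'|+\|v-v'\|).
$$
So there is a root in $[-2\|v\|,0]$, and every root has $|\xi|=(1+O_*(\rho))\|v\|$. For two non-positive roots, subtract the equations and use $|\xi^2-\xi'^2|=|\xi-\xi'|(|\xi|+|\xi'|)$. This yields $|\xi-\xi'|\le C_*\|v-v'\|$. Put $\mathcal U(v)=\xi+W(\xi,v)$. ∎

The mean of $\mathcal U$ is thus close to the cone $-\|v\|$, which is singular only at the single function $v\equiv0$.

### 2.3. The reduced flow

The reduced problem is
$$
\dot V=LV+1+\Pi H^v(U,V,0),\qquad U=\mathcal U(V),\qquad V(0)=v_0. \tag{2.6}
$$
Its nonlinearity is Lipschitz. As in Lemma 2.1, $V$ exists on $[0,3K\rho]$, with $\|V\|_X\le K_1\rho$ and $\dot{\bar V}=1+O_*(\rho)$. So $\bar V$ has a unique zero $\tau_*\in[\rho/3,2K\rho]$. Define
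$$
\sigma=\|V(\tau_*)\|,\qquad T=\tau_*+\rho,\qquad s=\tau-\tau_*,\qquad R(\tau)=|s|+\sigma+\sqrt\varepsilon .
$$

**Lemma 2.3.** *On $(0,T]$ the following hold.*

*(a) $\|\dot V\|+\|\dot U\|\le C/\tau$, and $c(|s|+\sigma)\le\|V\|\le C(|s|+\sigma)$.*

*(b) $\sigma=0$ if and only if $v_0$ is constant.*

*(c) If $\sigma^2\le S\varepsilon$ for a fixed $S$, then $\|\tilde V\|\le C\sqrt\varepsilon$ and $\big|\|\tilde V\|^2-\sigma^2\big|\le C\varepsilon\ell|s|$ for $s\ge-4/\ell$.*

*Proof.* Write $V=\mathrm e^{\tau L}v_0+V_1$. Self-adjointness gives $\|L\mathrm e^{\tau L}v_0\|\le\|v_0\|/\tau$ and $\int_0^T\|\dot V_1\|^2\le C$. Hence $\int_{\tau/2}^T\|\dot V\|^2\le C/\tau$. Since (2.6) is autonomous,
$$
\|V(\tau+\delta)-V(\tau)\|\le C\|V(\tau'+\delta)-V(\tau')\|\qquad(\tau'\le\tau).
$$
Squaring and averaging over $\tau'\in[\tau/2,\tau]$ gives $\|\dot V\|\le C/\tau$. The bound on $\dot U$ follows from Lemma 2.2. Consequently $\big|\|V\|-\sigma\big|\le C|s|$. Together with $\|V\|\ge|\bar V|\ge|s|/2$, this proves (a).

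If $v_0$ is constant, then so is $V$, and (c) is trivial. Otherwise put $n=\|\tilde V\|\le1/\mathrm e$. We have $\dot{\tilde V}=L\tilde V+g$ with $\|g\|\le C_*n$. While $n>0$ and $\tau>0$, the quotient $\Lambda=-\langle L\tilde V,\tilde V\rangle/n^2\ge0$ satisfies
$$
\frac{\dot n}{n}=-\Lambda+O_*(1),\qquad
\frac{\dot\Lambda}2=-\frac{\|L\tilde V+\Lambda\tilde V\|^2+\langle L\tilde V+\Lambda\tilde V,g\rangle}{n^2}\le\frac{\|g\|^2}{4n^2}\le C_*.
$$
So $\Lambda$ cannot blow up and $n$ never vanishes. This proves (b).

The same relations give $\tau\Lambda(\tau)\le\int_0^\tau\Lambda+C\le\log(1/n(\tau))+C$. Therefore
$$
|\dot n|\le Cn\log(1/n)\qquad(\tau\ge\rho/10).
$$
For $|s|\le4/\ell$ it follows that $\log(1/n)\ge\mathrm e^{-C/\ell}\log(1/\sigma)\ge\ell/2-C$. For $s\ge0$, the bound $\dot n\le C_*n$ gives $n\le C\sigma$. Thus $n\le C\sqrt\varepsilon$ and $|\frac d{d\tau}n^2|\le C\varepsilon\ell$ for $s\ge-4/\ell$, which proves (c). ∎

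## 3. Approximation by the reduced flow

The next estimate will be applied twice: to the difference between a solution and the reduced flow, and to the difference of two solutions.

**Lemma 3.1.** *On $[\varepsilon,\hat\tau]\subset[0,T]$, let $p\in\Pi X$ solve $\varepsilon\dot p=\Delta p+\Pi(bp)+f$, where $\|b\|_\infty\le\lambda/4$. Suppose that $p$ and a function $q$ satisfy*

*(a) $\|p(\varepsilon)\|\le C$, $\|q(\varepsilon)\|\le C\varepsilon$, and $\frac d{d\tau}\|q\|\le C(\|p\|+\|q\|+\varepsilon)$;*

*(b) $|\bar f|\le C(R\|q\|+\varepsilon/\tau)$ and $\|f\|\le C(\|q\|+\varepsilon/\tau)$;*

*(c) $\int_{\tau'}^\tau(\bar b+4\|b\|^2/\lambda)\le C\varepsilon-c\int_{\tau'}^\tau R$ whenever $\tau'\le\tau$.*

*Then, with a new constant,*
$$
\|q\|\le C\varepsilon\ell,\qquad \|p\|\le C\Big(\frac\varepsilon\tau+\frac\varepsilon R+\frac{\varepsilon\ell}{\sqrt R}\Big). \tag{3.1}
$$

*Proof.* Young's inequality gives
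$$
\langle bp,p\rangle\le\big(\bar b+\tfrac4\lambda\|b\|^2\big)\bar p^2+\tfrac\lambda2\|\tilde p\|^2,\qquad
\langle f,p\rangle\le\tfrac c2R\bar p^2+\tfrac\lambda8\|\tilde p\|^2+C\big(\bar f^2/R+\|f\|^2\big).
$$
Put $\kappa=\bar b+4\|b\|^2/\lambda+cR/2$. Since $\kappa\ge-\lambda/4$, we obtain
$$
\tfrac\varepsilon2\tfrac d{d\tau}\|p\|^2\le\kappa\|p\|^2+C\Big(\|q\|^2+\frac{\varepsilon^2}{\tau^2R}\Big).
$$
An elementary computation shows that
$$
\int_{\tau'}^\tau R\ge\tfrac14(\tau-\tau')\big(R(\tau')+R(\tau)\big). \tag{3.2}
$$
By (c), the integrating factor is therefore at most $C\mathcal K$, where $\mathcal K(\tau,\tau')=\exp\big(-c(\tau-\tau')(R(\tau')+R(\tau))/\varepsilon\big)$. With $q_*(\tau)=\sup_{[\varepsilon,\tau]}\|q\|$, we get
$$
\|p(\tau)\|^2\le C\mathcal K(\tau,\varepsilon)+\frac{Cq_*(\tau)^2}{R(\tau)}+C\varepsilon\int_\varepsilon^\tau\frac{\mathcal K(\tau,\tau')}{\tau'^2R(\tau')}\,d\tau'.
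$$
For $\tau'\le\tau_*/2$ we have $R(\tau')\ge c$. So the first term and this part of the last term are $O(\varepsilon^2/\tau^2)$, as one sees by splitting the integral at $\tau/2$. For $\tau'\ge\tau_*/2$ we use
$$
R(\tau)/R(\tau')\le1+(\tau-\tau')R(\tau')/\varepsilon,
$$
which holds because $R^2\ge\varepsilon$. This part is then $O(\varepsilon^2/R(\tau)^2)$. Hence
$$
\|p\|\le C(\varepsilon/\tau+\varepsilon/R+q_*/\sqrt R).
$$
Now (a) gives $q_*(\tau)\le C\varepsilon\ell+C\int_\varepsilon^\tau q_*R^{-1/2}$. Since $\int_0^TR^{-1/2}\le C$, Gronwall's inequality finishes the proof. ∎

By Lemma 2.3(a), for every fixed $A\ge0$,
$$
\int_{\tau'}^\tau\big(A\sqrt\varepsilon-\tfrac14\|V\|\big)\le C\varepsilon-c\int_{\tau'}^\tau R. \tag{3.3}
$$
Indeed, for small $c$ the integrand is at most $-cR$, except on an interval of length $O(\sqrt\varepsilon)$ where the excess is $O(\sqrt\varepsilon)$.

**Proposition 3.2.** *Fix $A\ge0$ and suppose that*
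$$
\bar u\le\tfrac12\|V\|+A\sqrt\varepsilon\quad\text{on }[0,\hat\tau],\qquad \hat\tau\le\min\{T,\tau_e\}. \tag{3.4}
$$
*Then $p=u-U$ and $q=v-V$ satisfy (3.1) on $(0,\hat\tau]$.*

*There is $N_0=N_0(\rho,\mu_0)$ such that (3.4) holds with $A=0$ for $\hat\tau=\tau_*-N_0\sqrt\varepsilon$. If $\sigma\ge N_0\sqrt\varepsilon$, it holds with $A=0$ for $\hat\tau=T$.*

*Proof.* On $[0,\varepsilon]$ we have $\|q\|\le C\varepsilon$ and $\|p\|\le C$. We may assume that $\|q\|\le\sqrt\varepsilon$, since (3.1) improves this bound. The equation of Lemma 3.1 holds with
$$
b=\int_0^1F_u(U+\vartheta p,v,0)\,d\vartheta=u+U+O_*(u^2+U^2+v^2),
$$
$$
f=\Pi\big[F(U,v,0)-F(U,V,0)\big]+\Pi\big[F(z,\varepsilon)-F(z,0)\big]+\mu\varepsilon-\varepsilon\dot U .
$$
Condition (a) is clear. The first bracket is pointwise at most $C_*(|U|+|v|+|V|)|q|$, and $\|U\|+\|v\|+\|V\|\le CR$. With Lemma 2.3(a), this gives (b).

For (c), note that
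$$
\bar b+\tfrac4\lambda\|b\|^2\le(\bar u+C_*\bar u^2)+\big(\bar U+C_*\|U\|^2+C_*\|v\|^2\big)+C_*\|\tilde u\|^2 .
$$
The first bracket is at most $\frac35\|V\|+2A\sqrt\varepsilon$, and the second is at most $-\frac9{10}\|V\|+C\varepsilon$. By (2.3),
$$
\int_{\tau'}^\tau\|\tilde u\|^2\le C\varepsilon+C_*\int_{\tau'}^\tau\|v\|^2\le C\varepsilon+C_*\rho\int_{\tau'}^\tau\|V\|.
$$
So (c) follows from (3.3), and Lemma 3.1 proves the first claim.

On $[0,\rho/10]$ we have $\bar v,\bar V\le-\rho/3$. By (2.3), also $\|\tilde u\|\le K\rho\,\mathrm e^{-\lambda\tau/2\varepsilon}+C_*\rho^2$. While $0\le\bar u\le\rho/4$, equation (2.4) therefore gives $\varepsilon\dot{\bar u}\le2K^2\rho^2\mathrm e^{-\lambda\tau/\varepsilon}$. Hence $\bar u\le C_*\rho^2<\frac12\|V\|$ on this interval.

For later times, as long as (3.4) holds with $A=0$, estimate (3.1) gives $\bar u\le-\frac12\|V\|+C\sqrt\varepsilon$. This is negative while $|s|+\sigma\ge N_0\sqrt\varepsilon$, if $N_0$ is large. Continuity proves the second claim. ∎

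## 4. Analysis through the singularity

In this section we assume that $\sigma^2\le S\varepsilon$ for a fixed $S$. Put
$$
\tau_1=\tau_*-1/\ell,\qquad\tau_0=\tau_*-N_0\sqrt\varepsilon,\qquad\tau^\sharp=\min\{T,\tau_e\},
$$
so that $\tau_1<\tau_0<\tau^\sharp$. We use the scalar variables
$$
y=\bar v,\qquad w=\bar u-\phi_+(y).
$$

### 4.1. Analysis at the entry

**Proposition 4.1.** *We have $|w|\le C\sqrt\varepsilon$ on $[\tau_1,\tau_0]$. On $[\tau_1,\tau^\sharp]$,*
$$
\|\tilde u\|+\|\tilde v\|\le C\sqrt\varepsilon,\qquad|y-s|\le C_*\rho|s|+C\sqrt\varepsilon, \tag{4.1}
$$
$$
\varepsilon\dot{\bar u}=F(\bar u,y,0)+O(\varepsilon),\qquad\dot y=1+H^v(\bar u,y,0)+O(\varepsilon), \tag{4.2}
$$
$$
\varepsilon\dot w=\alpha w+\varepsilon(m-1+E), \tag{4.3}
$$
*where $|\alpha-2y-w|\le\frac1{20}(|y|+|w|)$ and $|E|\le C\min\{1,\ \omega+\ell(|y|+|w|)\}$.*

*Proof. Step 1: bounds in $L^2$.* Put $\tau_a=\tau_*-4/\ell$. On $[\tau_a,\tau_0]$, Lemmas 2.2 and 2.3(c) and Proposition 3.2 give $\|\tilde z\|\le C\sqrt\varepsilon$. They also give $|w|\le C\sqrt\varepsilon$, because $\mathcal U(\bar V)=\phi_+(\bar V)$ there. By (2.3) and (2.5), the bound on $\|\tilde z\|$ persists up to $\tau^\sharp$. The bound on $y-s$ follows from $|y(\tau_0)|\le C\sqrt\varepsilon$ and $\dot y=1+O_*(\rho)$. This proves (4.1), and Taylor expansion about $\bar z$ gives (4.2).

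*Step 2: bounds in $X$.* Variation of constants and Gronwall's inequality give, for $\tau'<\tau$,
$$
\|\tilde u(\tau)\|_X\le C_*\mathrm e^{-\lambda(\tau-\tau')/2\varepsilon}+\frac{C_*}\varepsilon\int_{\tau'}^\tau\mathrm e^{-\lambda(\tau-\tau'')/2\varepsilon}\|\tilde v(\tau'')\|_X\,d\tau''. \tag{4.4}
$$
Integrating this and using (2.2) in the slow equation, we find
$$
\|\tilde v(\tau)\|_X\le M(\tau-\tau')^{-\beta}\|\tilde v(\tau')\|+C_*\varepsilon+C_*\int_{\tau'}^\tau\|\tilde v\|_X .
$$
Take $\tau'=(\tau+\tau_a)/2$. Then $Q=\sup_{[\tau_a,\tau^\sharp]}(\tau-\tau_a)^\beta\|\tilde v\|_X$ satisfies $Q\le C\sqrt\varepsilon+C_*\rho Q$. Hence $\|\tilde v\|_X\le C\omega$ for $s\ge-3/\ell$. By (4.4), $\|\tilde u\|_X\le C\omega$ for $s\ge-2/\ell$.

*Step 3: the two variances.* Put $r=|\bar u|+|y|+\omega$. For $s\ge-2/\ell$ we now have $\|z\|_\infty\le Cr$, so
$$
\varepsilon\tfrac d{d\tau}\|\tilde u\|\le-\lambda\|\tilde u\|+C\sqrt\varepsilon\,r .
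$$
Also $\varepsilon|\dot r|\le C_*r^2+C\varepsilon\le\lambda r/2$. Differentiating $\|\tilde u\|/r$ shows that $\|\tilde u\|\le C\sqrt\varepsilon\,r$ on $[\tau_1,\tau^\sharp]$.

Next, $\|\tilde v-\tilde V\|\le C\varepsilon\ell$ up to $\tau_0$. After $\tau_0$ the derivative of this norm is at most $C\sqrt\varepsilon$, because both nonlinearities have fluctuations of that size. With Lemma 2.3(c), we obtain
$$
\big|\|\tilde v\|^2-\sigma^2\big|\le C\varepsilon\ell(|s|+\sqrt\varepsilon).
$$

*Step 4: the mean.* The second derivatives of $H^u(\cdot,0)$ vanish at the origin. Therefore
$$
\overline{F(z,\varepsilon)}=F(\bar u,y,0)+\|\tilde u\|^2-\|\tilde v\|^2+O(\varepsilon r).
$$
Moreover, $\phi_+'(y)\dot y=1+O(r)$. Together with Steps 1 and 3, this gives (4.3) with the stated bound on $E$ and with
$$
\alpha=\int_0^1F_u(\phi_+(y)+\vartheta w,y,0)\,d\vartheta=2y+w+O_*(y^2+w^2).\qquad∎
$$

### 4.2. Analysis at the exits

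For a large constant $N$, define
$$
J^+=\{w\ge\tfrac12\max(y,N\sqrt\varepsilon)\},\qquad J^-=\{y\ge N\sqrt\varepsilon,\ w\le-\tfrac12y\}.
$$
We say that the solution *departs* if $(y,w)$ meets $J^+\cup J^-$ during $[\tau_1,\tau^\sharp]$. Let $\tau_d$ be the first such time, with $\tau_d=T$ if there is none, and put $s_d=\tau_d-\tau_*$. Since $\bar u=2\rho$ implies $(y,w)\in J^+$, we always have $\tau_d\le\tau^\sharp$.

**Lemma 4.2.** *For $N$ sufficiently large, $\tau_d>\tau_0$ and the following hold.*

*(a) A solution that enters $J^+$ stays there, and thereafter $\tau^\sharp-\tau\le2\varepsilon/w(\tau)\le\sqrt\varepsilon$.*

*(b) A solution that enters $J^-$ stays there, $\tau_e>T$, and $|\bar u-\phi_-(y)|\le C\sqrt\varepsilon$ on $[\tau_d+\sqrt\varepsilon,T]$.*

*(c) On $[\tau_1,\tau_d]$ we have $|w|\le\frac12|y|+C\sqrt\varepsilon$ and $|\alpha-2s|\le|s|+C\sqrt\varepsilon$.*

*(d) For $\tau_*\le\tau\le\tau_d$,*
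$$
|w(\tau)|\le C\varepsilon/R(\tau)+C|w(\tau_d)|\,\mathrm e^{-c(\tau_d-\tau)R(\tau_d)/\varepsilon}.
$$

*Proof.* The constants of Proposition 4.1 do not depend on $N$. Hence $\tau_d>\tau_0$, and $y\ge-N\sqrt\varepsilon/40$ after $\tau_0$.

In $J^+$ it follows that $\alpha\ge\frac34w$, and so $\varepsilon\dot w\ge\frac12w^2$ by (4.3). In particular $\dot w\ge N^2/8>\dot y$, so $J^+$ is forward invariant. Integrating the inequality gives (a).

For (c), only the lower bound on $w$ for $\tau\ge\tau_0$ and $y\le N\sqrt\varepsilon$ is not immediate. This phase lasts for a time $O(\sqrt\varepsilon)$. During it, (4.2) gives $\varepsilon\dot{\bar u}\ge-2y^2-C\varepsilon\ge-C\varepsilon$, so $w\ge-C\sqrt\varepsilon$. The bound on $\alpha$ follows from (4.1).

On the boundary $w=-y/2$ of $J^-$ we have $\alpha\ge y$, and hence $\dot w<-1$. So $J^-$ is forward invariant. In it, $\bar u\le0.55\,y<2\rho$. By (4.2), $w^-=\bar u-\phi_-(y)$ satisfies
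$$
\varepsilon\dot w^-=\alpha^-w^-+O(\varepsilon),\qquad\alpha^-=\bar u-y+O_*(\bar u^2+y^2)\le-y/4 .
$$
Put $y_d=y(\tau_d)\ge N\sqrt\varepsilon$. By (c), $|w^-(\tau_d)|\le Cy_d$. Thus
$$
|w^-|\le C\varepsilon/y_d+Cy_d\,\mathrm e^{-y_d(\tau-\tau_d)/4\varepsilon},
$$
which proves (b).

For $\tau_*\le\tau\le\tau'\le\tau_d$, part (c) gives $\int_\tau^{\tau'}\alpha\ge c\int_\tau^{\tau'}R-C\varepsilon$. Solving (4.3) backwards from $\tau_d$ and using (3.2) yields (d). ∎

### 4.3. Analysis in the central region

**Lemma 4.3.** *Let $\hat\tau\ge\tau_0$, $k\in\mathbb R$ and $\gamma\ge\sqrt\varepsilon\,\ell$. Suppose that on $[\tau_1,\hat\tau]$*
$$
\varepsilon\dot\zeta=\alpha\zeta+\varepsilon(k+E),\qquad|\alpha-2s|\le|s|+C\sqrt\varepsilon,\qquad|E|\le C(\gamma+\ell|s|),
$$
*and that $|\zeta(\tau_1)|\le C$. Then on $[\tau_0,\hat\tau]$*
$$
\zeta=\Xi\cdot(k+O(\gamma)),\qquad\text{where}\quad c\sqrt\varepsilon\,\mathrm e^{s^2/4\varepsilon}\le\Xi\le C\sqrt\varepsilon\,\mathrm e^{2s^2/\varepsilon}.
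$$

*Proof.* The function $\mathcal A(\tau)=\int_{\tau_0}^\tau\alpha$ satisfies $s^2/4-C\varepsilon\le\mathcal A\le2s^2+C\varepsilon$. We have
$$
\zeta(\tau)=\mathrm e^{\mathcal A(\tau)/\varepsilon}\Big[\zeta(\tau_1)\mathrm e^{-\mathcal A(\tau_1)/\varepsilon}+\int_{\tau_1}^\tau\mathrm e^{-\mathcal A/\varepsilon}(k+E)\Big].
$$
The first term in the bracket is $O(\mathrm e^{-1/(4\varepsilon\ell^2)})$. For $\tau\ge\tau_0$, the integral $\int_{\tau_1}^\tau\mathrm e^{-\mathcal A/\varepsilon}$ lies between $c\sqrt\varepsilon$ and $C\sqrt\varepsilon$, while $\int_{\tau_1}^\tau|s|\mathrm e^{-\mathcal A/\varepsilon}\le C\varepsilon$. Take $\Xi=\mathrm e^{\mathcal A(\tau)/\varepsilon}\int_{\tau_1}^\tau\mathrm e^{-\mathcal A/\varepsilon}$. ∎

**Proposition 4.4.** *There is a constant $C_1$ with the following property. If $|m-1|\ge C_1\omega$, then the solution departs, through $J^+$ if $m>1$ and through $J^-$ if $m<1$. Moreover,*
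$$
s_d^2\le C\varepsilon\Big(1+\log_+\frac1{|m-1|}\Big).
$$

*Proof.* By Lemma 4.2(c), Lemma 4.3 applies to (4.3) with $\gamma=\omega$. It gives
$$
w=\Xi\cdot(m-1+O(\omega))\quad\text{on }[\tau_0,\tau_d]. \tag{4.5}
$$
For large $C_1$, the function $w$ therefore has the sign of $m-1$, and
$$
c|m-1|\sqrt\varepsilon\,\mathrm e^{s^2/4\varepsilon}\le|w|\le C(|s|+\sqrt\varepsilon).
$$
This bounds $s_d$, and in particular excludes $\tau_d=T$. ∎

### 4.4. Canards

From now on, fix data with $\sigma^2\le(\mu_0-2)\varepsilon$, and let $\mu$ vary in $[-\mu_0,\mu_0]$. Define
$$
I(y)=\int_0^y\frac{F_u(\phi_+(y'),y',0)}{1+H^v(\phi_+(y'),y',0)}\,dy'=y^2+O_*(|y|^3).
$$

**Proposition 4.5.** *There is a value $\mu_c$ with $|\mu_c-1-\sigma^2/\varepsilon|<C_1\omega$ for which $\tau_e>T$ and $w(T)=0$. Denote the corresponding solution by a subscript $c$. Then $|w_c|\le C\sqrt\varepsilon$ on $[\tau_1,T]$, and $|w_c|\le C\varepsilon/R$ on $[\tau_*,T]$.*

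*Proof.* By (4.2), the level $\bar u=2\rho$ is crossed transversally. So $\tau^\sharp$ and $w(\tau^\sharp)$ are continuous in $\mu$. By Proposition 4.4 and Lemma 4.2, $w(\tau^\sharp)$ is negative for $m=0$ and positive for $m=2$. Hence it has a zero $\mu_c$.

The sets $J^\pm$ are invariant and do not meet $\{w=0\}$, so this solution does not depart. Proposition 4.4 now locates $\mu_c$. The bounds on $w_c$ follow from Proposition 4.1 and Lemma 4.2(c),(d). ∎

**Proposition 4.6.** *Let $\delta=\mu-\mu_c\neq0$. Then $w(\tau^\sharp)$ has the sign of $\delta$. If the solution departs, then*
$$
I(y(\tau_d))=\varepsilon\log(1/|\delta|)+O(\varepsilon\ell). \tag{4.6}
$$
*If it does not depart, then $|\delta|<\mathrm e^{-\rho^2/2\varepsilon}$.*

*Proof.* Suppose first that $|m-1|\ge2C_1\omega$. Then $C_1\omega\le|\delta|\le2\mu_0$, and $\delta$ has the sign of $m-1$. Proposition 4.4 applies, and both sides of (4.6) are $O(\varepsilon\ell)$. We may therefore assume that $|m-1|\le2C_1\omega$.

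Put $p=(u-u_c)/\delta$, $q=(v-v_c)/\delta$ and $\xi=\bar p$. Then
$$
\varepsilon\dot p=\Delta p+\Pi(bp+b'q)+\varepsilon,\qquad(b,b')=\int_0^1D_zF(z_c+\vartheta(z-z_c),\varepsilon)\,d\vartheta .
$$
On $[\tau_1,\tau_d]$, estimate (4.1), Lemma 4.2(c) and Proposition 4.5 give
$$
\|\tilde b\|\le C\sqrt\varepsilon,\qquad\|b'\|\le CR,\qquad|\bar b-2s|\le|s|+C\sqrt\varepsilon .
$$
On this interval we consequently have
$$
\varepsilon\dot\xi=\bar b\xi+\varepsilon+g,\qquad|g|\le C\sqrt\varepsilon\,\|\tilde p\|+CR\|q\|, \tag{4.7}
$$
$$
\varepsilon\tfrac d{d\tau}\|\tilde p\|\le-\tfrac\lambda2\|\tilde p\|+C\sqrt\varepsilon\,|\xi|+C\|q\|,\qquad\tfrac d{d\tau}\|q\|\le C(|\xi|+\|\tilde p\|+\|q\|). \tag{4.8}
$$
Fix $N_1$ so large that $\bar b\ge\frac34s$, $y\ge s/2$ and $|w_c|\le s/8$ whenever $N_1\sqrt\varepsilon\le s\le s_d$. Put $\tau_2=\tau_*+N_1\sqrt\varepsilon$. By (4.5), $w=O(\omega\sqrt\varepsilon)$ on $[\tau_0,\min\{\tau_2,\tau_d\}]$, so $\tau_d>\tau_2$.

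*Step 1: up to $\tau_2$.* Both solutions satisfy (3.4) on $[0,\tau_2]$ for some $A$. On $[\varepsilon,\tau_2]$, Proposition 3.2 therefore gives $\|b'\|\le CR$ and
$$
\bar b+\tfrac4\lambda\|b\|^2\le-\|V\|+C\sqrt\varepsilon+C\varepsilon/\tau .
$$
The last term is at most $\frac12\|V\|+\sqrt\varepsilon$ outside an initial interval of length $O(\varepsilon)$. So (3.3) verifies condition (c) of Lemma 3.1. Conditions (a) and (b) hold with $f=\Pi(b'q)+\varepsilon$, since $p(0)=q(0)=0$.

Thus (3.1) holds. It gives $\|p(\tau_1)\|\le C\varepsilon\ell^2$, and it gives $\|q\|\le C\varepsilon\ell$ and $|\xi|\le C\sqrt\varepsilon$ on $[\tau_1,\tau_2]$. By (4.8), $\|\tilde p\|\le C\varepsilon\ell^2$ there. Hence $|g|/\varepsilon\le C(\sqrt\varepsilon\,\ell^2+\ell|s|)$. Lemma 4.3, with $k=1$ and $\gamma=\sqrt\varepsilon\,\ell^2$, now yields
$$
c\sqrt\varepsilon\le\xi(\tau_2)\le C\sqrt\varepsilon .
$$

*Step 2: growth on $[\tau_2,\tau_d]$.* We claim that $\varepsilon\dot\xi\ge\frac12s\xi$ on this interval. Suppose that this holds on $[\tau_2,\tau)$, which may be empty. Then $\xi$ is increasing, and
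$$
\xi(\tau)\ge c\sqrt\varepsilon\,\mathrm e^{s^2/4\varepsilon},\qquad\int_{\tau_2}^\tau\xi\le\frac{4\varepsilon\,\xi(\tau)}{s}. \tag{4.9}
$$
By (2.5) and (4.8),
$$
\sup_{[\tau_2,\tau]}\|q\|\le C\big(\varepsilon\ell+\varepsilon\xi(\tau)/s\big),\qquad\|\tilde p(\tau)\|\le C\big(\varepsilon\ell^2+\sqrt\varepsilon\,\xi(\tau)\big).
$$
Since $R\le Cs$, it follows that
$$
|g|\le C\varepsilon\xi+C\varepsilon s\ell^2=o(1)\,s\xi,\qquad\|q\|=o(1)\,\xi, \tag{4.10}
$$
uniformly as $\varepsilon\to0$. So (4.7) gives $\varepsilon\dot\xi\ge(\frac34-o(1))s\xi$ at time $\tau$. The claim follows by continuity.

By (4.10), $w-w_c=\delta\xi\,(1+o(1))$. If the solution departs, then $|w(\tau_d)|\ge s_d/4\ge2|w_c(\tau_d)|$. If it does not, then $\tau_d=T$ and $w_c(T)=0$. In both cases $w(\tau_d)$, and hence $w(\tau^\sharp)$, has the sign of $\delta$.

*Step 3: the delay.* Divide (4.7) by $\xi$ and integrate. By (4.9) and (4.10), $\int_{\tau_2}^{\tau_d}(\varepsilon+|g|)/\xi\le C\varepsilon$. Thus
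$$
\varepsilon\log\xi(\tau_d)=\int_{\tau_2}^{\tau_d}\bar b+O(\varepsilon\ell).
$$
Taylor expansion, (4.1) and (4.2) show that
$$
\bar b=\tfrac d{d\tau}I(y)+O\big(|w|+|w_c|+|y-y_c|+\varepsilon\big).
$$
We have $|\delta|\xi(\tau_d)\le Cs_d$, so (4.9) gives $\int_{\tau_2}^{\tau_d}|\delta|\xi\le C\varepsilon$. Also $\int_{\tau_2}^{\tau_d}|w_c|\le C\varepsilon\ell$. The error term therefore integrates to $O(\varepsilon\ell)$, and
$$
\varepsilon\log\xi(\tau_d)=I(y(\tau_d))+O(\varepsilon\ell).
$$
If the solution departs, then $c\sqrt\varepsilon\le|\delta|\xi(\tau_d)\le C$, which gives (4.6). Otherwise $|\delta|\xi(T)\le C$ and $I(y(T))\ge\frac34\rho^2$, which gives the last assertion. ∎

## 5. Main result with proof

We say that a solution is *within $\gamma$ of $\phi_\pm$* if $\|u-\phi_\pm(\bar v)\|+\|\tilde v\|\le\gamma$. Let $D_\nu$ be the parabolic cylinder function. For $m>1$, let $\theta(m)$ be the smallest real zero of
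$$
\chi(Y)=D_{(m-1)/2}(-\sqrt2\,Y).
$$

**Theorem 5.1 (Detailed version of Theorem 1.1).** *Assume (P) or (G), and let $K\ge2$. There is $\rho_0>0$ with the following property. For all $\rho\in(0,\rho_0]$, $\mu_0\ge2$ and $\eta>0$ there are $\varepsilon_0,C>0$, independent of $k_0$, such that the statements below hold for all $\varepsilon\in(0,\varepsilon_0]$, $|\mu|\le\mu_0$ and $(u_0,v_0)\in\Sigma^{\rm in}$. Here $m=\mu-\sigma^2/\varepsilon$.*

***(T1)** If $m\le1-\eta$, then $\tau_e>T$, and on $(0,T]$*
$$
\|v-V\|\le C\varepsilon\ell,\qquad\|u-U\|\le C(\sqrt\varepsilon+\varepsilon/\tau). \tag{5.1}
$$
*At the final time, $\|u(T)-U(T)\|\le C\varepsilon\ell$.*

***(T2)** If $m\ge1+\eta$, then $|\tau_e-\tau_*|\le C\sqrt\varepsilon$, and (5.1) holds up to $\tau_0=\tau_*-N_0\sqrt\varepsilon$. On $[\tau_0,\tau_e]$ we have $\|v\|+\|\tilde u\|\le C\sqrt\varepsilon$ and $\bar u\ge-C\sqrt\varepsilon$. Uniformly in the data, $\mu$ and $k_0$,*
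$$
\bar v(\tau_e)=\sqrt\varepsilon\,\big(\theta(m)+o(1)\big)\qquad(\varepsilon\to0).
$$

***(T3)** If $\sigma^2\le(\mu_0-2)\varepsilon$, there is exactly one $\mu_c\in[-\mu_0,\mu_0]$ for which $\tau_e>T$ and $\bar u(T)=\phi_+(\bar v(T))$. It satisfies*
$$
|\mu_c-1-\sigma^2/\varepsilon|\le C\sqrt\varepsilon\,\ell^\beta .
$$
*The corresponding solution is within $C\sqrt\varepsilon$ of $\phi_+$ on $[\tau_*-1/\ell,T]$.*

***(T4)** In the situation of (T3), let $|\mu-\mu_c|\ge\mathrm e^{-\rho^2/2\varepsilon}$. Then there is a time $\tau_d\in[\tau_0,T-\rho/5]$ with*
$$
I(\bar v(\tau_d))=\varepsilon\log\frac1{|\mu-\mu_c|}+O(\varepsilon\ell)
$$
*such that the solution is within $C\sqrt\varepsilon$ of $\phi_+$ on $[\tau_*-1/\ell,\tau_d-\sqrt\varepsilon]$. If $\mu>\mu_c$, then $\tau_d\le\tau_e\le\tau_d+\sqrt\varepsilon$. If $\mu<\mu_c$, then $\tau_e>T$ and the solution is within $C\sqrt\varepsilon$ of $\phi_-$ on $[\tau_d+\sqrt\varepsilon,T]$.*

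The statements cover all data and any bounded range $|\mu|\le\mu_0-2$. Indeed, either $m\le0$ and (T1) applies, or the hypothesis of (T3) holds.

*Proof.* (T1) If $\sigma\ge N_0\sqrt\varepsilon$, this is Proposition 3.2. Otherwise apply Section 4 with $S=N_0^2$. By Proposition 4.4, the solution enters $J^-$ with $|s_d|\le C\sqrt\varepsilon$. Lemma 4.2(b),(c) then gives $\tau_e>T$ and $\bar u\le C\sqrt\varepsilon$ on $[\tau_0,T]$. So (3.4) holds on $[0,T]$ for some $A$, and Proposition 3.2 applies again.

(T2) Here $\sigma^2\le\mu_0\varepsilon$. Everything except the exit formula follows from Propositions 3.2, 4.1 and 4.4 and Lemma 4.2(a),(c).

For the exit formula, take any sequence of admissible problems with $\varepsilon\to0$ and $m\to m_\infty\ge1+\eta$. Regard $Z=w/\sqrt\varepsilon$ as a function of $Y=y/\sqrt\varepsilon$. By Proposition 4.1, $Z$ is uniformly bounded for $Y\le-C$, on intervals whose left endpoints tend to $-\infty$. Uniformly on bounded sets of $(Y,Z)$, it satisfies
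$$
Z'=(2Y+Z)Z+m_\infty-1+o(1).
$$
The limit equation has at most one solution that is bounded as $Y\to-\infty$, because the difference of two such solutions satisfies a linear equation with coefficient $2Y+O(1)$.

This solution is $Z_\infty=-\chi'/\chi-Y$, with $m=m_\infty$ in $\chi$. Indeed, $\chi''=(Y^2-m)\chi$, and $D_\nu'(x)/D_\nu(x)=-x/2+O(1/x)$ as $x\to+\infty$ [17, §§12.8–12.9]. Variation of constants from $-\infty$ shows that $Z_\infty>0$. Hence $Z_\infty'\ge Z_\infty^2+m_\infty-1$ for $Y\ge0$. So $Z_\infty$ tends to $+\infty$ at a finite point, which is $\theta(m_\infty)$.

By the Arzelà–Ascoli theorem and continuous dependence, $Z\to Z_\infty$ locally uniformly on $(-\infty,\theta(m_\infty))$. For $Y$ close to $\theta(m_\infty)$ the solution is thus in $J^+$. By Lemma 4.2(a), $Y$ then increases by at most $3/Z$ before $\tau_e$. Therefore $\bar v(\tau_e)/\sqrt\varepsilon\to\theta(m_\infty)$. Since $\theta$ is continuous and the sequence was arbitrary, the uniform statement follows.

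(T3) Existence and the estimates are given by Proposition 4.5 and (4.1). Uniqueness follows from Proposition 4.6.

(T4) By Proposition 4.6, the solution departs, on the side given by the sign of $\mu-\mu_c$, and (4.6) holds. In particular $I(y(\tau_d))\le\rho^2/2+C\varepsilon\ell$, so $\tau_d\le T-\rho/5$. The behaviour after $\tau_d$ is given by Lemma 4.2(a),(b) and (4.1).

For $\tau_1\le\tau\le\min\{\tau_*,\tau_d\}$, Proposition 4.1 and Lemma 4.2(c) give $|w|\le C\sqrt\varepsilon$. For $\tau_*\le\tau\le\tau_d-\sqrt\varepsilon$, Lemma 4.2(c),(d) gives
$$
|w|\le C\sqrt\varepsilon+CR(\tau_d)\,\mathrm e^{-cR(\tau_d)/\sqrt\varepsilon}\le C\sqrt\varepsilon .
$$
Together with (4.1), this completes the proof. ∎

Lemma 2.3(b) and (T1) give the following consequence.

**Corollary 5.2.** *Fix $(u_0,v_0)\in\Sigma^{\rm in}$ with $v_0$ non-constant, and fix any $\mu\in\mathbb R$. Then exchange of stability occurs, in the sense of (T1), for all sufficiently small $\varepsilon$. This holds for the PDE and for every truncation with $k_0\ge2$.*

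The theorem also determines how many modes a truncation needs.

**Corollary 5.3.** *In setting (G), let $\Omega=(-a,a)$, $H^v=0$ and $\bar v_0=-\rho$. Truncate the data by applying $\Pi$. Put*
$$
k_*=\frac a\pi\sqrt{2|\log\varepsilon|/\rho}
$$
*and fix $\gamma\in(0,1)$.*

*(a) If $k_0\ge(1+\gamma)k_*$, the values of $m$ for the PDE and for its truncation differ by $O(\varepsilon^{2\gamma})$, uniformly in the data.*

*(b) If $k_0\le(1-\gamma)k_*$, $\mu>1$ is fixed and $\varepsilon$ is small, there are data in $\Sigma^{\rm in}$ for which the truncation jumps while the PDE exchanges stability.*

*Proof.* Here $\tau_*=\rho$ and
$$
\sigma^2=\sum_{k=2}^{k_0}\mathrm e^{2\lambda_k\rho}\langle v_0,e_k\rangle^2,\qquad\mathrm e^{2\lambda_{k_0+1}\rho}=\varepsilon^{(k_0/k_*)^2}.
$$
This gives (a). For (b), take $u_0=-\rho$ and $v_0=-\rho+\rho\,e_{k_0+1}/\|e_{k_0+1}\|_X$. The truncation has $\sigma=0$, whereas the PDE has $\sigma^2\ge c\,\varepsilon^{(1-\gamma)^2}/\ell\gg\varepsilon$. Apply (T2) and (T1), respectively. ∎

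**Remark 5.4.** Theorem 5.1 describes every trajectory from $\Sigma^{\rm in}$. It therefore continues through the singularity the part of any slow manifold that lies in $\Sigma^{\rm in}$. This includes the manifolds $S_{\varepsilon,\zeta}$ of [7, 11] near $(-\rho,-\rho)$, whose continuation was left open in [7]. No relation between $\varepsilon$ and $k_0$ is imposed. We do not claim that the continued manifold remains a graph over the slow modes.

## 6. Conclusion & Outlook

The passage of (1.1) through its transcritical singularity is governed by the single number $\mu-\sigma^2/\varepsilon$. In terms of this number, the planar picture holds for the PDE and uniformly for its truncations, including the canard and its delay. The infinitely many slow modes influence the threshold only through their variance at the critical time. In the setting of Corollary 5.3, about $\sqrt{|\log\varepsilon|}$ of them are necessary and sufficient to capture it.

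Our results are local, and they concern bounded $\mu$, as in [7]. For fixed non-constant data, formula (1.2) suggests a jump threshold with $\mu$ of order $1/\varepsilon$. There the critical manifold is folded, and we have not treated that regime. It would also be interesting to apply Lemmas 2.3 and 3.1 to the fold of [8] and to pitchfork singularities.
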